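\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\vol}{vol}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Nv}{N_{\mathrm{ver}}}
\newcommand{\Nh}{N_{\mathrm{hor}}}

\begin{document}
\title{On the zeros of the derivative of Selberg's zeta function: a short proof of the Jorgenson--Smajlovi\'c theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speiser showed that the Riemann hypothesis can be read off from the zeros of the derivative of the Riemann zeta function, and those zeros were later counted by Berndt and by Levinson and Montgomery. Luo and Garunk\v{s}tis carried this theory over to the Selberg zeta function $Z_M$ of a compact hyperbolic surface. Jorgenson and Smajlovi\'c treated all finite volume surfaces by studying $(Z_MH_M)'$, where $H_M$ is the Dirichlet series factor of the scattering determinant. Their theorem gives finiteness of the non-trivial zeros to the left of the critical line, a vertical count and a horizontal count.

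We give a short proof of all three parts. Finiteness comes from the maximum principle and Rouch\'e's theorem, and the two counts are the real and imaginary parts of one contour integral. Weyl's law, the prime geodesic theorem and Lindel\"of bounds are not needed. The error terms $o(T)$ improve to $O(T/\log T)$ and $O(\log T)$. For a surface with $n_1>0$ cusps, the vertical count as originally stated lacks the term $-(n_1/\pi)(T\log T-T)$, and we prove the corrected formula.
\end{abstract}

\section{Introduction}

\subsection{The derivative of the Riemann zeta function}

Write $s=\sigma+it$. For a meromorphic function $f$ with zeros $\beta+i\gamma$, listed with multiplicity, put
\[
\Nv(T;f)=\sum_{0<\gamma<T}1,\qquad
\Nh(T;f)=\sum_{0<\gamma<T,\ \beta>1/2}(\beta-1/2).
\]
By a theorem of Speiser \cite{Spe}, the Riemann hypothesis holds exactly when $\zeta'$ has no non-real zeros with $\sigma<1/2$. Berndt \cite{Ber} proved that
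\begin{equation}\label{berndt}
\Nv(T;\zeta')=\Nv(T;\zeta)-\frac{\log 2}{2\pi}\,T+O(\log T),
\end{equation}
and Levinson and Montgomery \cite{LM} studied the distances of these zeros from the critical line.

\subsection{Compact Riemann surfaces}

Luo \cite{Luo} obtained analogous results for the Selberg zeta function $Z_M$ of a compact hyperbolic surface. He showed that $Z_M'$ has finitely many non-trivial zeros with $\sigma<1/2$, a statement later sharpened by Minamide \cite{Min}, and he evaluated both counting functions up to $O(T)$. Garunk\v{s}tis \cite{Gar} found the terms of order $T$, with error $o(T)$. In Section 4 of \cite{GS}, Ge and Suriajaya observe that their method for $\zeta^{(k)}$ lowers the error in the vertical count to $O(T/\log T)$.

\subsection{Surfaces with cusps}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cofinite Fuchsian group, possibly with elliptic elements, and let $M=\Gamma\backslash\mathbb H$ have $n_1$ cusps. For $\sigma>1$,
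\[
Z_M(s)=\prod_{\ell}\prod_{k\ge0}\bigl(1-e^{-(s+k)\ell}\bigr),
\]
where $\ell$ runs over the lengths of the primitive hyperbolic conjugacy classes. The scattering determinant factors as $\phi_M=K_MH_M$, with
\[
K_M(s)=\pi^{n_1/2}\left(\frac{\Gamma(s-1/2)}{\Gamma(s)}\right)^{n_1}\frac{d(1)}{\g_1^{2s}},
\qquad
H_M(s)=\sum_{k\ge1}\frac{d(k)}{d(1)}\left(\frac{\g_k}{\g_1}\right)^{-2s}.
\]
Here the $d(k)$ are real and non-zero, and $0<\g_1<\g_2<\cdots$ is a discrete sequence. The product and the series converge absolutely for $\sigma>1$. For compact $M$ we set $K_M=H_M=1$ and $\g_1=d(1)=1$.

The non-real poles of $\phi_M$ are zeros of $Z_M$ to the left of the critical line. Jorgenson and Smajlovi\'c \cite{JS} removed them by passing to the product $Z_MH_M$, and studied its derivative. For $Z_M'$ itself, see \v{S}im\.{e}nas \cite{Sim}.

\subsection{The main result}

For large $\sigma$, the logarithmic derivative of $Z_MH_M$ is an absolutely convergent general Dirichlet series. We denote its first non-vanishing term by $a_MA_M^{-s}$. To be explicit, let $\ell_{M,0}$ be the least of the lengths $\ell$, and let $m_{M,0}$ be its multiplicity. The series for $Z_M'/Z_M$ and $H_M'/H_M$ begin with
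\[
\frac{m_{M,0}\,\ell_{M,0}}{1-e^{-\ell_{M,0}}}\,e^{-\ell_{M,0}s}
\qquad\text{and}\qquad
-2\,\frac{d(2)}{d(1)}\log\frac{\g_2}{\g_1}\cdot\left(\frac{\g_2}{\g_1}\right)^{-2s},
\]
the second being absent for compact $M$. Thus $A_M=\min\{e^{\ell_{M,0}},(\g_2/\g_1)^2\}$, and $a_M$ is the corresponding coefficient, or the sum of both coefficients in case of a tie. These are the constants of \cite{JS}. The only exception would be an exact cancellation of the two terms. In that case the horizontal formula of \cite{JS} is undefined, while our definition passes to the next term.

\medskip
\noindent\textbf{Theorem.} {\itshape Let $M=\Gamma\backslash\mathbb H$ for any cofinite Fuchsian group $\Gamma$.

\smallskip
a) The function $(Z_MH_M)'$ has only finitely many non-real zeros with $\sigma<1/2$. There is a $t_0>0$ such that each of its zeros $1/2+it$ with $|t|>t_0$ is a multiple zero of $Z_M$.

\smallskip
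b) As $T\to\infty$,
\begin{align*}
\Nv(T;(Z_MH_M)')={}&\frac{\vol(M)}{4\pi}T^2-\frac{n_1}{\pi}(T\log T-T)\\
&-\frac{T}{2\pi}\bigl(\log A_M+2n_1\log2+2\log\g_1\bigr)+O\Bigl(\frac{T}{\log T}\Bigr).
\end{align*}

c) As $T\to\infty$,
\begin{align*}
\Nh(T;(Z_MH_M)')={}&\Bigl(\frac{n_1}{2}+1\Bigr)\frac{T\log T-T}{2\pi}
+\frac{T}{2\pi}\log\frac{\vol(M)A_M^{1/2}\g_1}{\pi^{n_1/2}|a_Md(1)|}\\
&-\frac{n_1}{2\pi\vol(M)}\log^2T+O(\log T).
\end{align*}}

\subsection{Remarks concerning the Theorem}

Parts a) and c) contain the corresponding parts of the main theorem of \cite{JS}, where the last line of c) appears as $o(T)$. We take ``trivial zero'' to mean ``real zero''. By Proposition \ref{farleft}, the real zeros far to the left lie at the negative integers, apart from one near each negative half-integer.

Part b) differs from the statement in \cite{JS}, which has error $o(T)$ and does not contain $-(n_1/\pi)(T\log T-T)$. The main terms agree for compact $M$. \emph{When $M$ has cusps, the formula stated in \cite{JS} is incorrect, and b) is its correction.} Section \ref{concl} locates the lost term and checks b) against Weyl's law. All our references to \cite{JS} are to the arXiv version.

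\subsection{A comparison of methods}

The proof in \cite{JS}, which follows \cite{Luo} and \cite{Gar}, applies Littlewood's lemma to a rectangle and so must control the argument of $(Z_MH_M)'$ across the critical strip. It uses bounds for $Z_M'/Z_M$ derived from Weyl's law and the prime geodesic theorem, a Lindel\"of bound for $Z_M$, and Jensen's formula. Part a) is obtained there by estimating an explicit product over eigenvalues and resonances term by term. The method of \cite{GS} also starts from Weyl's law with remainder, and counts zeros in dyadic boxes.

None of these tools is used below. We keep the vertical sides of the contour where the Dirichlet series and the functional equation describe the function, and we replace the cut at height $T$ by a holomorphic weight. The only growth estimate then required in the critical strip is the one shared by all functions of finite order. By a), the high zeros lie on one side of the critical line, and this positivity allows the weight to be removed.

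The individual devices have precedents. Zero-free regions are derived from the sign of the real part of a logarithmic derivative in \cite{LM}, \cite{Luo} and \cite{JS}. We find that sign by comparing a function with its reflection, as in the Hermite--Biehler theory \cite[Chapter VII]{Lev}. Rouch\'e's theorem is used as Spira \cite{Spi} used it for $\zeta^{(k)}$. Weighted forms of Littlewood's lemma go back to Selberg \cite{Sel}. Counting zeros with majorants and minorants of exponential type in an explicit formula is the method of Goldston and Gonek \cite{GG}. The normalization $X$ of the derivative in Section \ref{prelim} is that of \cite{Luo} and \cite{JS}.

\subsection{Outline of the paper}

Section \ref{back} lists the classical facts that we use. Part a) is proved in Section \ref{left}. Section \ref{prelim} contains the contour integral, and Section \ref{count} deduces c) and then b) from it. Section \ref{concl} discusses the correction to b).

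\section{Background material}\label{back}

\subsection{The Selberg zeta function}

We drop the subscript $M$ and write $V=\vol(M)$, $n=n_1$ and $F=ZH$. The digamma function is denoted by $\psi$. Implied constants may depend on $M$. Besides the product and the series above, we use three classical facts; see \cite[Theorem 5.3 on p.~498, and pp.~499--500]{Hej} and \cite[Chapters 2 and 3]{Fis}.

\begin{enumerate}
\item[(i)] The functions $Z$ and $\phi$ are quotients of entire functions of finite order. They are real on the real axis, and $\phi(s)\phi(1-s)=1$.
\item[(ii)] The function $Z$ has no non-real poles, and no non-real zeros with $\sigma>1/2$.
\item[(iii)] One has $Z(s)\phi(s)=\eta(s)Z(1-s)$, where
\begin{align*}
\frac{\eta'}{\eta}(s)={}&V(\tfrac12-s)\cot\pi s-\sum_Rc_R\frac{\cos(\alpha_R(s-\frac12))}{\sin\pi s}\\
&+2n\log2+n\bigl(\psi(\tfrac12+s)+\psi(\tfrac32-s)\bigr).
\end{align*}
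The sum is over the finitely many elliptic classes, and $c_R,\alpha_R$ are real constants with $|\alpha_R|<\pi$.
\end{enumerate}

Put $\chi=\eta/K$. All zeros and poles of $\chi$ are real, and
\begin{equation}\label{fe}
F(s)=\chi(s)Z(1-s),\qquad \frac{F'}{F}(s)=\frac{\chi'}{\chi}(s)-\frac{Z'}{Z}(1-s).
\end{equation}
Hence, away from the real axis, $F$ is holomorphic, has no zeros with $\sigma<1/2$, and vanishes to the same order as $Z$ at each point of the critical line.

\subsection{Functions of finite order}

The following standard lemma applies to both $F$ and $F'$, by (i).

\begin{lemma}\label{order}
Let $f\not\equiv0$ be a quotient of entire functions of finite order. There are an integer $\kappa\ge1$ and a set $\mathcal E\subset\mathbb R$ of finite measure such that $\sum|\rho|^{-\kappa}<\infty$, the sum being over the zeros $\rho\ne0$ of $f$, and
\[
(f'/f)(s)=O(|s|^\kappa)\qquad\text{for }t\ge1,\ t\notin\mathcal E.
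\]
\end{lemma}

\begin{proof}
We may assume that $f$ is entire, of order less than an integer $q$. Then $\sum|\rho|^{-q}<\infty$, and Hadamard's factorization gives
\[
\frac{f'}{f}(s)=\sum_\rho\frac{(s/\rho)^{2q}}{s-\rho}+O(|s|^{2q})\qquad(|s|\ge1).
\]
Take $\kappa=2q$, and let $\mathcal E$ be the union of the intervals $|t-\Im\rho|<|\rho|^{-q}$.
\end{proof}

\subsection{Stirling's formula for $\chi$}

\begin{lemma}\label{stirling}
Let $s=1/2+iz$, and let $\Re z\to+\infty$ with $\Im z$ bounded. Then, for a real constant $\theta_0$,
\begin{align}
\log\chi(s)={}&-i\Bigl(\frac V2z^2-2nz(\log2z-1)-2z\log\g_1+\theta_0\Bigr)\notag\\
&+\frac n2\log z+\log\frac{\g_1}{\pi^{n/2}|d(1)|}+O(1/|z|).\label{logchi}
\end{align}
In particular,
\begin{equation}\label{chi}
\log|\chi(s)|=V(\tfrac12-\sigma)t+O(\log t),\qquad
\frac{\chi'}{\chi}(s)=-Vz+2n\log z+O(1).
\end{equation}
\end{lemma}

\begin{proof}
In (iii), the first term is $-Vz\tanh\pi z$, the elliptic terms decay exponentially, and $\psi(1+iz)+\psi(1-iz)=2\log z+O(|z|^{-2})$. Thus $(\eta'/\eta)(s)=-Vz+2n\log2z+O(|z|^{-2})$. Integration gives
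\[
\log\eta(s)=-i\bigl(Vz^2/2-2nz(\log2z-1)\bigr)+c+O(1/|z|).
\]
The constant $c$ is purely imaginary, because $|\eta|=1$ on the critical line by (i) and (iii). Stirling's formula also gives
\[
K(s)=\pi^{n/2}d(1)\,\g_1^{-1-2iz}(iz)^{-n/2}\bigl(1+O(1/|z|)\bigr),
\]
and \eqref{logchi} follows. For \eqref{chi}, take the real part of \eqref{logchi}, and differentiate \eqref{logchi} using Cauchy's estimate.
\end{proof}

\section{Zeros in the half plane $\Re(s)\le1/2$}\label{left}

\begin{proposition}\label{sign}
There are constants $C$ and $t_1$ such that
\[
2\Re\frac{F'}{F}(b+it)\le C-\frac{Vt}{2}
\]
whenever $-1\le b\le1/2$, $t\ge t_1$ and $F(b+it)\ne0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{order} to $F$, and fix $t_1\ge2$ outside $\mathcal E$. On the half-strip $0\le x\le3$, $t\ge t_1$, consider
\[
u(x,t)=\log\left|\frac{F(b+x+it)}{F(b-x-it)}\right|.
\]
The quotient is a meromorphic function of $x+it$. Its denominator does not vanish for $x>0$, and its modulus is $1$ on $x=0$. It is therefore holomorphic on the half-strip, so $u$ is subharmonic, and $u(0,t)=0$.

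The following two bounds are uniform in $b$. For $t\notin\mathcal E$,
\[
u(x,t)=\int_{b-x}^{b+x}\Re\frac{F'}{F}(\sigma+it)\,d\sigma=O(xt^\kappa).
\]
Since $F$ and $1/Z$ are bounded for $\sigma\ge2$, equations \eqref{fe} and \eqref{chi} give
\[
u(3,t)\le-3Vt+O(\log t).
\]
So there is a $C$, independent of $b$, for which the subharmonic function $v=u+x(Vt/2-C)$ is at most $0$ on all three sides of the half-strip.

For $\varepsilon>0$, the subharmonic function $v-\varepsilon e^t\cos(x-3/2)$ is then at most $0$ on the boundary of $[0,3]\times[t_1,t_2]$ for every large $t_2\notin\mathcal E$, and hence also inside. Letting $t_2\to\infty$ and then $\varepsilon\to0$, we get $u(x,t)\le x(C-Vt/2)$. Divide by $x$ and let $x\to0$.
\end{proof}

\begin{proposition}\label{farleft}
The function $F'$ has only finitely many non-real zeros with $\sigma\le-1$. All but finitely many of its non-integral zeros in this half plane lie within $1/4$ of a half-integer, and there is exactly one near each sufficiently negative half-integer.
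\end{proposition}

\begin{proof}
The digamma terms of $\chi'/\chi$ add up to $n$ times
\[
\psi(\tfrac12+s)+\psi(\tfrac32-s)-\psi(s-\tfrac12)+\psi(s)
=\psi(\tfrac12-s)+\psi(1-s)-\pi\cot\pi s.
\]
Also, $(Z'/Z)(1-s)$ is holomorphic and bounded for $\sigma\le-1$. By (iii) and \eqref{fe}, the function
\[
J(s)=\frac{\sin\pi s}{V(1/2-s)}\,\frac{F'}{F}(s)
\]
is therefore holomorphic for $\sigma\le-1$, and there
\[
J(s)=\cos\pi s+O\bigl(e^{\pi|t|}|s|^{-1}\log|2s|\bigr).
\]
Outside the open discs of radius $1/4$ about the half-integers, $|\cos\pi s|\gg e^{\pi|t|}$. So for large $|s|$ the function $J$ has no zeros outside these discs, and by Rouch\'e's theorem it has exactly one in each. That zero is real, since $J(\bar s)=\overline{J(s)}$. Away from the integers $F'/F$ has no poles in this half plane, so there $F'$ and $J$ have the same zeros.
\end{proof}

\begin{proof}[Proof of part a)]
Take $t_0>\max(t_1,2C/V)$. By Proposition \ref{sign} and conjugation, a zero of $F'$ with $-1\le\sigma\le1/2$ and $|t|\ge t_0$ is also a zero of $F$. It therefore lies on the critical line and is a multiple zero of $F$, hence of $Z$. The compact rectangle $-1\le\sigma\le1/2$, $|t|\le t_0$ contains finitely many zeros of $F'$, and Proposition \ref{farleft} covers $\sigma\le-1$.
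\end{proof}

\section{Preliminary lemmas}\label{prelim}

Put $X(s)=A^sF'(s)/a$. By the definition of $a$ and $A$, there is a $c>0$ such that $X(s)=1+O(e^{-c\sigma})$ as $\sigma\to+\infty$, uniformly in $t$. Fix $D\ge3/2$ with $|X-1|\le1/2$ for $\sigma\ge1/2+D$. Enlarge $t_0$ so that $X$ has no zeros with $t=t_0$, and none with $t>t_0$ and $\sigma<1/2$. By a), only finitely many zeros have $0<t<t_0$, and we may ignore them in b) and c).

We now use the variable $z$ given by $s=1/2+iz$. The zeros $1/2+\delta_j+i\gamma_j$ of $X$ with $\gamma_j>t_0$ become the points
\[
z_j=\gamma_j-i\delta_j,\qquad 0\le\delta_j<D,
\]
of the half-strip $\Re z>t_0$, $|\Im z|<D$. Its positively oriented boundary $\mathcal C$ consists of an upper ray, a vertical segment and a lower ray, and contains no zeros. Let $L(z)$ be the continuous logarithm of $X(1/2+iz)$ along $\mathcal C$ that is principal on the lower ray.

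\begin{lemma}\label{boundary}
For a suitable real constant $\theta$, set
\begin{align*}
P(z)&=\frac V2z^2-2n(z\log z-z)-z(\log A+2n\log2+2\log\g_1)+\theta,\\
Q(z)&=\Bigl(\frac n2+1\Bigr)\log z+\log\frac{VA^{1/2}\g_1}{\pi^{n/2}|a\,d(1)|}-\frac{2n\log z}{Vz}.
\end{align*}
Then $L=Q-iP+E$ on the upper ray and $L=E$ on the lower ray, where on each ray $E$ has a primitive $E_1(z)=O(\log|z|)$.
\end{lemma}

\begin{proof}
On the upper ray $\Re(1-s)=1/2+D\ge2$, so \eqref{fe} and \eqref{chi} give
\[
X(s)=\frac{A^s}{a}\,\chi(s)Z(1-s)\cdot(-Vz)\Bigl(1-\frac{2n\log z}{Vz}+O(1/|z|)\Bigr).
\]
Take logarithms, insert \eqref{logchi}, and collect the imaginary constants in $\theta$. This gives $E=\log Z(1-s)+O(1/|z|)$. On the lower ray $E=\log X(s)$. Both $\log Z$ and $\log X$ are holomorphic for $\sigma\ge1/2+D$ and decay exponentially in $\sigma$, uniformly in $t$. By Cauchy's theorem, their integrals over segments of the line $\sigma=1/2+D$ are bounded. The term $O(1/|z|)$ integrates to $O(\log|z|)$.
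\end{proof}

Note that $P$ and $Q$ are real on the positive axis. The main terms in b) and c) are, up to $O(1)$, equal to $P(T)/2\pi$ and $\int_{t_0}^TQ(x)\,dx/2\pi$.

From now on $\kappa$ and $\mathcal E$ are those of Lemma \ref{order} for $X$, and $m=\kappa+4$.

\begin{lemma}\label{explicit}
Let $h$ be holomorphic on the strip $|\Im z|\le D$. Suppose that $h$ and $h'$ tend to $0$ as $\Re z\to+\infty$, and that $|h''(z)|\le B(1+|z|)^{-m}$. Then for $T\ge2$,
\begin{equation}\label{ef}
2\pi\sum_jh(z_j-T)=-\int_{t_0}^\infty h'(x-T)\bigl(P(x)+iQ(x)\bigr)\,dx+O(B\log T),
\end{equation}
with an implied constant independent of $h$ and $T$.
\end{lemma}

\begin{proof}
Integrating $h''$ shows that $h'=O(B)$ on the whole strip, and that $h'=O(B|z|^{-\kappa-3})$ and $h=O(B|z|^{-\kappa-2})$ for $\Re z\ge1$. By Lemma \ref{order}, the sum converges absolutely. Apply the residue theorem to the half-strip cut off at $\Re z=t_2$, and let $t_2\to\infty$ outside $\mathcal E$. By the same lemma, the integral over the cut tends to $0$. Since $L=O(|z|^2)$ on $\mathcal C$, an integration by parts gives
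\[
2\pi i\sum_jh(z_j-T)=\int_{\mathcal C}h(z-T)L'(z)\,dz=-\int_{\mathcal C}h'(z-T)L(z)\,dz.
\]
The vertical segment contributes $O(B)$. After another integration by parts, the contribution of $E$ on either ray is at most
\[
O(B)+\int|h''(z-T)E_1(z)|\,|dz|=O(B\log T).
\]
The upper ray is traversed from right to left, so what remains is
\[
\int_{t_0+iD}^{\infty+iD}h'(z-T)\bigl(Q(z)-iP(z)\bigr)\,dz.
\]
Move this path to the real axis, at a cost of $O(B)$, and divide by $i$.
\end{proof}

\section{Horizontal and vertical distribution of zeros}\label{count}

Let $\mathbf 1(x)$ equal $1$ for $x<0$ and $0$ for $x\ge0$.

\subsection{The imaginary part: proof of c)}

Put $w(z)=(1+e^{z/D})^{-1}$ and $h(z)=\int_z^\infty w(\xi)\,d\xi$. For $z=x+iy$ with $|y|\le D$,
\begin{equation}\label{logistic}
w(z)=\mathbf 1(x)+O(e^{-|x|/D}),\qquad
h''(z)=-w'(z)=\frac{1}{2D(1+\cosh(z/D))}.
\end{equation}
Thus Lemma \ref{explicit} applies with $B=O(1)$. Moreover $\Re w'<0$ on the strip, because $\Re\cosh(z/D)=\cosh(x/D)\cos(y/D)>0$. Since $h$ is real on the real axis,
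\[
S(T):=\Im\sum_jh(z_j-T)=\sum_j\int_0^{\delta_j}\Re w(\gamma_j-T-iy)\,dy.
\]
The imaginary part of \eqref{ef}, together with \eqref{logistic}, gives
\begin{equation}\label{smooth}
2\pi S(T)=\int_{t_0}^\infty w(x-T)Q(x)\,dx+O(\log T)=\int_{t_0}^TQ(x)\,dx+O(\log T).
\end{equation}

Because $\delta_j\ge0$ and $\Re w'<0$, every term of $S(T)$ is non-decreasing in $T$. By compactness, a term with $|\gamma_j-T|\le1$ grows by at least a fixed positive multiple of $\delta_j$ between $T$ and $T+1$. Hence
\[
\sum_{|\gamma_j-T|\le1}\delta_j\ll S(T+1)-S(T)\ll\log T\qquad(T\ge2).
\]
Summing over unit intervals, we obtain
\begin{equation}\label{local}
\sum_j\frac{\delta_j}{(1+|\gamma_j-T|)^2}\ll\log T.
\end{equation}
By \eqref{logistic} and \eqref{local}, $S(T)=\sum_{\gamma_j<T}\delta_j+O(\log T)$. Inserting this in \eqref{smooth} proves c).\ \rule{0.5em}{0.5em}

\subsection{The real part: proof of b)}

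The entire function $p(z)=(z-\sin z)/z^3$ is positive on the real axis, where $p(x)\asymp(1+|x|)^{-2}$. In the whole plane, $p$, $p'$ and $p''$ are $O(e^{|\Im z|}(1+|z|)^{-2})$. Put
\[
k_\pm(z)=\frac{\int_z^\infty p(\xi)^m\,d\xi}{\int_{-\infty}^\infty p(\xi)^m\,d\xi}\pm C_1\,p(z)^{m-1}.
\]
On the real axis the quotient equals $\mathbf 1(x)+O((1+|x|)^{1-2m})$. So for a large fixed $C_1$,
\begin{equation}\label{major}
k_-(x)\le\mathbf 1(x)\le k_+(x),\qquad k_\pm(x)=\mathbf 1(x)+O((1+|x|)^{-m}).
\end{equation}

Let $T$ be large, and take $h(z)=k_\pm(Yz)$ with $Y=(\log T)/(2mD)$. On the strip $|\Im z|\le D$, both $|h'|$ and $|h''|$ are at most $B(1+|z|)^{-m}$, where
\[
B\ll Y^2e^{mDY}\ll T^{1/2}\log^2T.
\]
In particular,
\[
|h(z_j-T)-h(\gamma_j-T)|\le B\delta_j(1+|\gamma_j-T|)^{-2}.
\]
By \eqref{local}, we may therefore replace $z_j$ by $\gamma_j$ in \eqref{ef}. Taking real parts, integrating by parts, and using \eqref{major} and $P'(x)=O(x)$, we get
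\begin{align*}
2\pi\sum_jk_\pm(Y(\gamma_j-T))
&=\int_{t_0}^\infty k_\pm(Y(x-T))P'(x)\,dx+O(T^{1/2}\log^3T)\\
&=P(T)+O\Bigl(\int_{t_0}^\infty\frac{x\,dx}{(1+Y|x-T|)^m}+T^{1/2}\log^3T\Bigr)\\
&=P(T)+O(T/\log T).
\end{align*}
By \eqref{major}, the number of $j$ with $\gamma_j<T$ lies between the sums formed with $k_-$ and with $k_+$. This proves b) and completes the proof of the Theorem.\ \rule{0.5em}{0.5em}

\section{Concluding remarks}\label{concl}

\subsection{The additional term in part b)}

In Section 5.1 of \cite{JS}, Littlewood's lemma is applied with left edge $\sigma=b\in(0,1/2)$, denoted there by $a$. The digamma terms in the integral called $I_{121}$ are estimated as $O(\log T)$. By Stirling's formula, their contribution is in fact
\[
n\int_{t_0}^T\log\left|\frac{\Gamma(1/2+b+it)}{\Gamma(3/2-b-it)}\right|dt
=n(2b-1)(T\log T-T)+O(\log T).
\]
In Littlewood's formula, $2\pi\Nv$ is the coefficient of $1/2-b$ and $2\pi\Nh$ is the value at $b=1/2$. The omitted quantity therefore adds exactly $-(n/\pi)(T\log T-T)$ to the vertical count and leaves the horizontal count unchanged.

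\subsection{Comparison with Weyl's law}

Sections \ref{prelim} and \ref{count} apply equally to $F$ in place of $X$, with $P$ and $Q$ read off directly from \eqref{logchi}. The vertical count becomes
\[
\Nv(T;F)=\frac{V}{4\pi}T^2-\frac n\pi T\log T+\frac T\pi\bigl(n(1-\log2)-\log\g_1\bigr)+O\Bigl(\frac{T}{\log T}\Bigr).
\]
This agrees with the form of Weyl's law recorded, along a sequence of values of $T$, in Section 9.1 of \cite{JS}. Part b) can thus be written as
\[
\Nv(T;(Z_MH_M)')=\Nv(T;Z_MH_M)-\frac{\log A_M}{2\pi}\,T+O\Bigl(\frac{T}{\log T}\Bigr),
\]
which is the analogue of Berndt's formula \eqref{berndt}, with $A_M$ in the role of $2$.

\begin{thebibliography}{99}

\bibitem{Ber} B.~C. Berndt, \emph{The number of zeros for $\zeta^{(k)}(s)$}, J. London Math. Soc. (2) \textbf{2} (1970), 577--580.

\bibitem{Fis} J. Fischer, \emph{An approach to the Selberg trace formula via the Selberg zeta-function}, Lecture Notes in Math. 1253, Springer, 1987.

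\bibitem{Gar} R. Garunk\v{s}tis, \emph{Note on zeros of the derivative of the Selberg zeta-function}, Arch. Math. \textbf{91} (2008), 238--246; corrigendum, \textbf{93} (2009).

\bibitem{GS} F. Ge and A.~I. Suriajaya, \emph{Note on the number of zeros of $\zeta^{(k)}(s)$}, arXiv:2007.14617.

\bibitem{GG} D.~A. Goldston and S.~M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. London Math. Soc. \textbf{39} (2007), 482--486.

\bibitem{Hej} D.~A. Hejhal, \emph{The Selberg trace formula for $\mathrm{PSL}(2,\mathbb R)$, Vol.~2}, Lecture Notes in Math. 1001, Springer, 1983.

\bibitem{JS} J. Jorgenson and L. Smajlovi\'c, \emph{On the distribution of zeros of the derivative of Selberg's zeta function associated to finite volume Riemann surfaces}, arXiv:1302.5928 (2013). A journal version appeared in Nagoya Math. J. \textbf{228} (2017).

\bibitem{Lev} B.~Ya. Levin, \emph{Distribution of zeros of entire functions}, Transl. Math. Monographs 5, Amer. Math. Soc., 1980.

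\bibitem{LM} N. Levinson and H.~L. Montgomery, \emph{Zeros of the derivatives of the Riemann zeta-function}, Acta Math. \textbf{133} (1974), 49--65.

\bibitem{Luo} W. Luo, \emph{On zeros of the derivative of the Selberg zeta function}, Amer. J. Math. \textbf{127} (2005), 1141--1151.

\bibitem{Min} M. Minamide, \emph{The zero-free region of the derivative of Selberg zeta functions}, Monatsh. Math. \textbf{160} (2010), 187--193.

\bibitem{Sel} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

\bibitem{Sim} R. \v{S}im\.{e}nas, \emph{The distribution of zeros of the derivative of the unmodified Selberg zeta-function associated to finite volume Riemann surfaces}, Colloq. Math. \textbf{163} (2021), 171--188.

\bibitem{Spe} A. Speiser, \emph{Geometrisches zur Riemannschen Zetafunktion}, Math. Ann. \textbf{110} (1935), 514--521.

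\bibitem{Spi} R. Spira, \emph{Another zero-free region for $\zeta^{(k)}(s)$}, Proc. Amer. Math. Soc. \textbf{26} (1970), 246--247.

\end{thebibliography}

\end{document}
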